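\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optical Lenses for Atomic Beams with Minimal Waste of Laser Power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The power efficiency of parabolic dipole-force lenses synthesized from laser modes of order up to $N$ is determined theoretically. For a relative intensity tolerance $\epsilon$, the least possible fraction of power outside the lens is $(3/\pi)\ln(1/\epsilon)/N$, to leading order for large $N$ and then small $\epsilon$. Coherent superpositions reaching this limit are constructed; those proposed to date waste a fraction proportional to $N^{-1/2}$. An explicit six-mode lens outperforms the published seventeen-mode lens, and with seventeen modes the efficiency rises from 39\% to more than 73\%. Efficient spherical lenses are shown to exist for Rayleigh lengths growing like $N$ instead of $N^{3/2}$.
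\end{abstract}

\maketitle

\section{Introduction}

Far detuned laser light can focus neutral atoms~\cite{Bjorkholm}, which makes it a candidate for the lenses needed in atom lithography and microscopy~\cite{Meschede}. Ponderomotive lenses for electrons work on the same principle~\cite{Uesugi,Mihaila}. A thin lens of good quality needs a parabolic intensity profile. A single hollow mode is parabolic only very close to its axis~\cite{Gallatin}, so almost all of its power misses the lens.

Steuernagel~\cite{S1} addressed this by superposing the odd Hermite-Gaussian modes up to order $N=2J+1$ so that the leading non-linear Taylor coefficients of the field cancel. At a tolerance of 0.74\%, the fraction of power inside the lens grows from 0.048\% for one mode to 39\% for seventeen. For spherical lenses made from two crossed beams he found that Gouy dephasing requires Rayleigh lengths above $0.8\,\lambda_L N^{3/2}$, where $\lambda_L$ is the laser wavelength. His Laguerre-Gaussian version of the scheme reaches 27\% with sixteen modes~\cite{S2}.

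The same Taylor prescription defines Gori's flattened Gaussian beams~\cite{Gori} and is in current use for addressing single atoms~\cite{Iukhnovets}. Incoherent mode mixtures have been studied as approximations to flat-top beams~\cite{Badas}. Performance bounds are known for beam shaping by phase masks~\cite{Wyrowski,Gemmer}, which is a different constraint. To our knowledge, the best efficiency that a given set of modes can deliver has not been determined.

Here it is shown that the optimal efficiency ${\cal E}_N^{\max}$ of a cylindrical lens with tolerance $\epsilon$ obeys
\begin{equation}
1-{\cal E}_N^{\max}\simeq\frac{3}{\pi}\,\frac{\ln(1/\epsilon)}{N}\,,
\label{headline}
\end{equation}
in the sense made precise in Eq.~(\ref{main}). The idea is to design the edge of the intensity profile, where the power is lost, and to recover the field afterwards. Two devices are borrowed from filter theory: monotonic responses obtained by integrating a squared polynomial~\cite{Papoulis}, and spectral factorization~\cite{Herrmann}. A logarithmic dependence of edge width on tolerance is also familiar from the approximation of step functions~\cite{EY}. What is new is the limit for Gaussian mode families, with its constant, and the lenses that attain it.

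Section~\ref{S_modes} formulates the problem. Section~\ref{S_cyl} constructs cylindrical lenses and proves Eq.~(\ref{headline}), together with its Laguerre-Gaussian counterpart. Section~\ref{S_sph} treats crossed beams, and Section~\ref{S_con} concludes.

\section{Superpositions of finitely many modes}\label{S_modes}

\subsection{Modes and Intensity Profiles}

We adopt the model of Ref.~\cite{S1}. A paraxial laser beam travels along $z$ and the atoms cross it along $y$. For large detuning, and in the Raman-Nath approximation, they acquire a phase proportional to $\bar I(x,z)=\int I\,dy$.

Let $w_0$ be the waist in the $x$-direction and $\xi=\sqrt2\,x/w_0$. At the focus the modes depend on $x$ through the normalized oscillator functions $\varphi_m(\xi)\propto H_m(\xi)e^{-\xi^2/2}$. By a beam of order $N=2J+1$ we mean any coherent superposition or incoherent mixture of modes with $m\le N$. Its profile $\bar I$ is $e^{-\xi^2}$ times a non-negative polynomial of degree at most $2N$. This remains true away from the focus, with $w_0$ replaced by the local beam radius.

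\subsection{Lens Quality and Efficiency}

A beam forms a lens of half-width $d$ and tolerance $0<\epsilon<1$ if, for some $C>0$,
\begin{equation}
|\bar I(x)-Cx^2|\le\epsilon\,Cx^2\qquad\mbox{for }|x|\le d\,.
\label{tol}
\end{equation}
Its efficiency $\cal E$ is the fraction of its power in $|x|\le d$. Up to a factor $1\pm\epsilon$, the power needed is proportional to $Cd^3/{\cal E}$. Hence $\cal E$ fixes the cost of a lens of given aperture and focal length.

Symmetrizing $\bar I$ in $x$ preserves both Eq.~(\ref{tol}) and $\cal E$. Since $\bar I(0)=0$, we may therefore write
\begin{equation}
\bar I=Cx^2F(t),\qquad t=\xi^2,\qquad F(t)=e^{-t}P(t),\qquad \deg P\le n\equiv 2J\,.
\label{class}
\end{equation}
Here $F\ge0$ for $t\ge0$, and $|F-1|\le\epsilon$ on $[0,T]$, where $T=2d^2/w_0^2$. The efficiency is
\begin{equation}
{\cal E}=\frac{\int_0^Tt^{\gamma-1}F\,dt}{\int_0^\infty t^{\gamma-1}F\,dt}\,,\qquad\gamma=\frac32\,.
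\label{eff}
\end{equation}
Any $T$ can be matched to the desired $d$ by choosing the waist. We define ${\cal E}_N^{\max}$ as the supremum of Eq.~(\ref{eff}) over all admissible $P$ and $T$.

For the round potentials of Ref.~\cite{S2} one uses Laguerre-Gaussian modes of order $2p+|l|\le N$, replaces $x$ by the distance from the beam axis, and averages over the azimuth. This gives the same problem with $\gamma=2$. One-dimensional and round flat tops, made from modes of order up to $2J$, give $\gamma=1/2$ and $\gamma=1$. We keep $\gamma>0$ general.

If $F$ decreases from $F(0)=1$, then $-F'$ is a probability density for $t$. The tolerance condition becomes ${\rm Prob}(t<T)\le\epsilon$, and integration by parts gives
\begin{equation}
{\cal E}=\frac{\langle\min(t,T)^\gamma\rangle}{\langle t^\gamma\rangle}\ge\frac{F(T)\,T^\gamma}{\langle t^\gamma\rangle}\,.
\label{prob}
\end{equation}
In this case the reference parabola is the one that osculates the profile at the origin, exactly as in Refs.~\cite{S1,S2}.

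\subsection{Taylor Superpositions}

Cancelling Taylor coefficients amounts to truncating the series of $e^{t/2}$~\cite{Gori,Iukhnovets}. The lenses of Refs.~\cite{S1,S2} thus have
\begin{equation}
F(t)=\Big[e^{-t/2}\sum_{j=0}^J\frac{(t/2)^j}{j!}\Big]^2 .
\end{equation}
The bracket is the probability that a $\chi^2$ variable with $N+1$ degrees of freedom exceeds $t$. By the central limit theorem, $F(N-v\sqrt{2N})\to\Phi(v)^2$, with convergence of moments, where $\Phi$ is the standard normal distribution function. Equation~(\ref{prob}) yields
\begin{equation}
1-{\cal E}\simeq\gamma\sqrt{\frac2N}\int_{-\infty}^{v_\epsilon}\Phi(v)^2dv\,,\qquad\Phi(v_\epsilon)^2=1-\epsilon\,.
\label{taylor}
\end{equation}
For $\epsilon=0.0074$ we have $v_\epsilon\approx2.68$ and the integral is about 2.12. A cylindrical Taylor lens therefore wastes a fraction $4.5/\sqrt N$ of its power at large $N$.

\subsection{Truncation of Mode Expansions}\label{SS_trunc}

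We will twice need to convert a band-limited function into a finite superposition. Put
\begin{equation}
a=\sqrt N-N^{1/4},
\end{equation}
and call a quantity negligible if it vanishes faster than every power of $1/N$. Let $f=\sum_mc_m\varphi_m$ depend on $N$ and have the following properties:
\begin{enumerate}
\item[(i)] its Fourier transform vanishes outside $[-a,a]$;
\item[(ii)] its $L^2$ norm on $|\xi|>a+N^{1/4}/2$ is negligible;
\item[(iii)] each $\|\hat H^jf\|$, $j\ge0$, grows at most like a power of $N$, where $\hat H=\xi^2-\partial_\xi^2$.
\end{enumerate}
Then all norms $\|\xi^j\partial_\xi^kf_>\|$ of the remainder $f_>=\sum_{m\ge N}c_m\varphi_m$ are negligible.

To see this, integrate the Husimi function of $f$ over the phase-space region $\xi^2+p^2>2N$. Cross terms vanish in the angular integration~\cite{Daubechies}, which leaves
\begin{equation}
\sum_m|c_m|^2\,e^{-N}\sum_{j=0}^m\frac{N^j}{j!}\;\ge\;\frac12\|f_>\|^2 .
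\end{equation}
The inequality holds because a Poisson distribution of integer mean $N$ has median $N$. In the region of integration either $|\xi|$ or $|p|$ exceeds $\sqrt N$. The marginals of the Husimi function are the position and momentum densities of $f$, convolved with Gaussians of variance $1/2$. By (i)--(iii) their weight beyond $\pm\sqrt N$ is negligible, and hence so is $\|f_>\|$. Finally, $\|\hat H^jf_>\|^2\le\|f_>\|\,\|\hat H^{2j}f\|$, and powers of $\hat H$ control the stated norms.

\section{Cylindrical Lenses}\label{S_cyl}

Write $\ell=\ln(1/\epsilon)$. Our main result is that, as $\epsilon\to0$,
\begin{eqnarray}
\frac{2\gamma}{\pi}\,\ell-O(\sqrt\ell)&\le&\liminf_{N\to\infty}N(1-{\cal E}_N^{\max})\nonumber\\
&\le&\limsup_{N\to\infty}N(1-{\cal E}_N^{\max})\;\le\;\frac{2\gamma}{\pi}\,\ell+O(\sqrt\ell)\,.
\label{main}
\end{eqnarray}
The upper bound is reached by one coherent superposition of odd modes, whereas the lower bound holds for all beams of order $N$. Both limits are positive and finite at every fixed $\epsilon$. We first describe the construction and give examples, and then prove the two bounds.

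\subsection{Complex Amplitudes Generate Monotonic Edges}\label{SS_factor}

Choose any non-zero polynomial $r$ of degree at most $J$ and set
\begin{equation}
F(t)=\frac1Z\int_t^\infty e^{-s}|r(s)|^2ds\,,\qquad Z=\int_0^\infty e^{-s}|r(s)|^2ds\,.
\label{design}
\end{equation}
This function decreases from $F(0)=1$. It has the form~(\ref{class}) with
\begin{equation}
P(t)=\frac1Z\int_0^\infty e^{-s}|r(t+s)|^2ds\,.
\label{P}
\end{equation}
The polynomial $P$ is positive on the whole real axis, so its zeros form at most $J$ complex conjugate pairs. Select one zero $t_k$ from each pair and define the focal field
\begin{equation}
\Psi(\xi)=\xi\,e^{-\xi^2/2}\prod_k\Big(1-\frac{\xi^2}{t_k}\Big)=\sum_{j=0}^Jc_{2j+1}\varphi_{2j+1}(\xi)\,.
\label{field}
\end{equation}
Then $|\Psi|^2=\xi^2F(\xi^2)$. Every profile~(\ref{design}) is thus produced by the very modes used in Ref.~\cite{S1}, with complex amplitudes $c_{2j+1}=\int\varphi_{2j+1}\Psi\,d\xi$. Expanding the same product in associated Laguerre polynomials gives the round potential in terms of the modes with $l=1$ and $p\le J$.

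\subsection{Lens Quality and Power Savings}\label{SS_examples}

Expand $r=\sum_j(-1)^j\alpha_jL_j$ in Laguerre polynomials, with real $\alpha_j$. Orthonormality and the three-term recurrence give
\begin{equation}
Z=\sum_j\alpha_j^2,\qquad Z\langle t\rangle=\sum_j\alpha_j\alpha_j',\qquad Z\langle t^2\rangle=\sum_j\alpha_j'^{\,2},
\end{equation}
where $\alpha_j'=(2j+1)\alpha_j+(j+1)\alpha_{j+1}+j\alpha_{j-1}$ for $0\le j\le J+1$. The generating function of the $L_j$ implies
$L_j(T+s)=\sum_{k\le j}[L_{j-k}(T)-L_{j-k-1}(T)]L_k(s)$, with $L_{-1}=0$. Inserting this in Eq.~(\ref{P}) we find
\begin{equation}
F(T)=\frac1Z\sum_k\beta_k^2,\qquad
\beta_k=e^{-T/2}\sum_{i\ge0}(-1)^i\alpha_{k+i}\,[L_i(T)-L_{i-1}(T)]\,.
\end{equation}
Together with Eq.~(\ref{prob}) and $\langle t^{3/2}\rangle^2\le\langle t\rangle\langle t^2\rangle$, these finite sums certify a lens by elementary arithmetic.

For six modes, take $J=5$, $T=8$ and
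\begin{equation}
(\alpha_0,\ldots,\alpha_5)=(0,1,4,8,8,3)\,.
\end{equation}
Then $Z=154$, $Z\langle t\rangle=2166$ and $Z\langle t^2\rangle=32052$. The $\beta_k$ are, after rounding, 5.627, 8.566, 6.374, 2.637, 0.586 and 0.055, and $\sum\beta_k^2>152.93$.

For seventeen modes, take $J=16$, $T=30$, $\alpha_0=\ldots=\alpha_4=0$ and
\begin{equation}
(\alpha_5,\ldots,\alpha_{16})=(1,4,10,21,33,35,22,-1,-13,-6,6,6)\,.
\end{equation}
Then $Z=3634$, $Z\langle t\rangle=133248$ and $Z\langle t^2\rangle=4926616$. The first eleven $\beta_k$ are 23.520, 39.598, 34.894, 15.586, $-0.035$, $-3.771$, $-0.658$, 2.183, 2.515, 1.556 and 0.657, and $\sum\beta_k^2>3610$.

In both cases $F(T)>0.993$, so the 0.74\% criterion holds across the whole aperture. Table~\ref{tab} lists the resulting efficiencies. Six modes already exceed the best values tabulated in Refs.~\cite{S1,S2}. With seventeen modes, a given cylindrical lens needs little more than half the power of the Taylor design. These integer coefficients were chosen for ease of checking and are not claimed to be optimal.

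\begin{table}[t]
\caption{Efficiencies at 0.74\% tolerance. The starred entry is for sixteen modes, the largest number tabulated in Ref.~\cite{S2}.}
\label{tab}
\centering
\begin{tabular}{cc@{\qquad}cc@{\qquad}cc}
\hline\hline
 & & \multicolumn{2}{c}{Hermite-Gaussian} & \multicolumn{2}{c}{Laguerre-Gaussian}\\
modes & $N$ & Ref.~\cite{S1} & Eq.~(\ref{design}) & Ref.~\cite{S2} & Eq.~(\ref{design})\\
\hline
6 & 11 & 16\% & $>41\%$ & 8.5\% & $>30\%$\\
17 & 33 & 39\% & $>73\%$ & 27\%$^*$ & $>65\%$\\
\hline
\end{tabular}
\end{table}

\subsection{Band-Limited Edges Attain the Limit}\label{SS_upper}

For large $N$ we want the density $-F'$ to lie just outside the lens, with weight less than $\epsilon$ inside it. We build it from
\begin{equation}
\kappa(u)=\frac1{\sqrt{2\pi}}\int_{-1}^1b(\eta)e^{-iu\eta}d\eta\,,\qquad b(\tanh s)=c(s)\cosh s\,,
\end{equation}
where, for a parameter $\Delta\ge1$,
\begin{equation}
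c(s)=\Big(\frac{2\Delta^2}{\pi}\Big)^{1/4}e^{i\nu s-\Delta^2s^2},\qquad\nu=\frac\ell\pi+\frac{\pi\Delta^2}2\,.
\end{equation}
All derivatives of $b$ vanish at $\eta=\pm1$, so $\kappa$ is a Schwartz function. Its norm is $\|\kappa\|=\|b\|=\|c\|=1$.

The substitution $\eta=\tanh s$ is the one that diagonalizes the finite Hilbert transform~\cite{KP}. With principal values understood,
\begin{eqnarray}
\int{\rm sgn}(u)\,|\kappa|^2du&=&\frac1{i\pi}\iint\frac{b(\eta)b^*(\eta')}{\eta-\eta'}\,d\eta\,d\eta'
=\frac1{i\pi}\iint\frac{c(s)c^*(s')}{\sinh(s-s')}\,ds\,ds'\nonumber\\
&=&\int|\hat c(\omega)|^2\tanh\frac{\pi\omega}2\,d\omega\,.
\end{eqnarray}
The last step uses $\int\sin(\omega s)\,ds/\sinh s=\pi\tanh(\pi\omega/2)$. The spectrum $|\hat c|^2$ is a normal density of mean $\nu$ and variance $\Delta^2$. Therefore
\begin{equation}
\int_{-\infty}^0|\kappa|^2du=\int\frac{|\hat c(\omega)|^2}{1+e^{\pi\omega}}\,d\omega<e^{-\pi\nu+\pi^2\Delta^2/2}=\epsilon\,.
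\label{leak}
\end{equation}
Multiplication by $u$ acts on $b$ as $-i\,d/d\eta=-i\cosh^2\!s\;d/ds$. The first two moments of $|\kappa|^2$ are thus
\begin{eqnarray}
m_1&=&\nu\int|c|^2\cosh^2\!s\,ds=\frac\nu2\Big(1+e^{1/(2\Delta^2)}\Big),\\
m_2&=&\int|c|^2\cosh^4\!s\,\big[\nu^2+(2\Delta^2s-\tanh s)^2\big]ds\nonumber\\
&\le&\int|c|^2\cosh^4\!s\,\big[\nu^2+4\Delta^4s^2\big]ds\,.
\end{eqnarray}

Now place one copy of $\kappa$ at each rim of the lens,
\begin{equation}
f(\xi)=\kappa\big(a(\xi-a)\big)+\kappa\big(-a(\xi+a)\big)\,.
\end{equation}
This even function satisfies (i)--(iii) of Section~\ref{SS_trunc}. Its truncation has the form $f-f_>=e^{-\xi^2/2}r(\xi^2)$ with $\deg r\le J$. We use this $r$ in Eq.~(\ref{design}) and set $T=a^2$.

The measure $-F'dt$ is proportional to $\xi|f-f_>|^2d\xi$ on $\xi>0$. There, both $f_>$ and the second term of $f$ contribute negligibly to every moment. In the variable $u=a(\xi-a)$ we have $t/T=(1+u/T)^2$, and what remains of the density is proportional to $(1+u/T)|\kappa(u)|^2$. The distribution of $u$ therefore tends to $|\kappa|^2$, together with all its moments.

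By Eq.~(\ref{leak}) the tolerance is met for all sufficiently large $N$. Since $T/N\to1$, Eq.~(\ref{prob}) gives
\begin{equation}
\lim_{N\to\infty}N(1-{\cal E})=2\gamma\int_0^\infty u|\kappa|^2du\le2\gamma\big(m_1+\sqrt{\epsilon\,m_2}\,\big)\,,
\label{upper}
\end{equation}
where the contribution of $u<0$ to $m_1$ was bounded by the Cauchy-Schwarz inequality. For $\Delta^2=\sqrt\ell$ we have $m_1=\ell/\pi+O(\sqrt\ell)$ and $m_2=O(\ell^2)$. This proves the upper bound in Eq.~(\ref{main}).

At $\epsilon=0.0074$ the choice $\Delta=1$ gives $m_1<4.15$ and $m_2<28$. For large $N$ a cylindrical lens then wastes less than $14/N$ of its power, compared with $4.5/\sqrt N$ for the Taylor design.

\subsection{No Beam Does Better}\label{SS_lower}

Let $F$ be any admissible profile, monotonic or not, with $n\ge2$, and let $M=\max_{t\ge0}F$. We first show that, for all $t>0$ and $|\phi|<\pi/2$,
\begin{equation}
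|F(te^{i\phi})|\le Me^{n\chi(|\phi|)},\qquad\chi(\phi)=2\,{\rm artanh}\tan\frac\phi2=\phi+O(\phi^3)\,.
\label{ray}
\end{equation}

The first step is the standard maximum-principle argument for weighted polynomials~\cite{ST}. Parameterize the complement of $[0,2n]$ by $w=n(1+\cosh\vartheta)$, with $\vartheta=\vartheta_1+i\vartheta_2$ and $\vartheta_1>0$. The function
\begin{equation}
F(w)\,e^{n(\sinh\vartheta-\vartheta)}=P(w)\,e^{-n\vartheta}\exp[-n(1+e^{-\vartheta})]
\end{equation}
is analytic in $w$ and bounded at infinity. Its modulus on the cut is at most $M$. Hence
\begin{equation}
|F(w)|\le M\exp[n(\vartheta_1-\sinh\vartheta_1\cos\vartheta_2)]\,.
\end{equation}
Let $\arg w=\phi>0$, $\sigma=\tan(\phi/2)$ and $h=\tanh(\vartheta_1/2)$. From $w=2n\cosh^2(\vartheta/2)$ we obtain $\tan(\vartheta_2/2)=\sigma/h$, so that
\begin{equation}
\sinh\vartheta_1\cos\vartheta_2=\frac{2h}{1-h^2}\,\frac{h^2-\sigma^2}{h^2+\sigma^2}
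=\frac{2(h-\sigma)}{1-h^2}+\frac{2\sigma(h-\sigma)^2}{(1-h^2)(h^2+\sigma^2)}\,.
\end{equation}
Dropping the last term and using the convexity of artanh on $(0,1)$ gives
\begin{equation}
\vartheta_1-\sinh\vartheta_1\cos\vartheta_2\le2\,{\rm artanh}\,h+\frac{2(\sigma-h)}{1-h^2}\le2\,{\rm artanh}\,\sigma\,.
\end{equation}
Negative $\phi$ follows by conjugation, which completes the proof of Eq.~(\ref{ray}).

Because this bound does not depend on $t$, all apertures $T$ can be treated at once. Define
\begin{equation}
G(v)=F(Te^{v/n}),\qquad\Lambda_N=\int_0^\infty G(v)\,dv\,.
\end{equation}
In Eq.~(\ref{eff}) the power inside the lens is at most $(1+\epsilon)T^\gamma/\gamma$, and the power outside is at least $T^\gamma\Lambda_N/n$. Thus
\begin{equation}
\frac{1-{\cal E}}{{\cal E}}\ge\frac{\gamma\,\Lambda_N}{(1+\epsilon)\,n}\,.
\label{waste}
\end{equation}

Since $\chi$ is convex and $e^{\chi(1)}<4$, Eq.~(\ref{ray}) gives $|G|\le4M$ for $|{\rm Im}\,v|\le1$. By Cauchy's estimate $|G'|\le4M$ on the real axis. If $M>2$, the maximum lies at positive $v$, and the slope bound forces $\Lambda_N\ge M/8$. If $M\le2$, it forces $\Lambda_N\ge G(0)^2/16$. In either case
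\begin{equation}
M\le\max(2,8\Lambda_N),\qquad\Lambda_N\ge(1-\epsilon)^2/16\,.
\label{M}
\end{equation}
With Eq.~(\ref{waste}) this already shows that the waste cannot fall faster than $1/N$ at any tolerance.

To obtain the constant, take any sequence of lenses with $N\to\infty$ and put $\Lambda=\liminf\Lambda_N$. Let $\ell$ be large. If $\Lambda\ge\ell$ there is nothing to prove. Otherwise, pass to a subsequence along which $\Lambda_N\to\Lambda$ and, by Eq.~(\ref{M}), $M\le M_0\equiv8\ell$. By Eq.~(\ref{ray}) and Montel's theorem, a further subsequence of the $G$ converges locally uniformly to an entire function $g$. It is non-negative on the real axis and satisfies
\begin{equation}
|g(v)|\le M_0e^{|{\rm Im}\,v|},\qquad|g(v)-1|\le\epsilon\ \ (v\le0),\qquad\int_0^\infty g\,dv\le\Lambda\,,
\end{equation}
the last by Fatou's lemma.

Such a function has to stay close to unity well beyond $v=0$. On the plane slit along $(-\infty,0]$ and $[V,\infty)$ consider the harmonic function
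\begin{equation}
U(v)={\rm Re}\int_0^v\sqrt{\frac{V-s}{s}}\,ds\,,\qquad V=\frac2\pi\ln\frac{M_0}\epsilon\,,
\end{equation}
with the root positive on $(0,V)$. The integrand is imaginary on both slits. Hence $U=0$ on the left slit and $U=\pi V/2=\ln(M_0/\epsilon)$ on the right one. For large $|s|$ in the upper and lower half-planes the integrand is $\mp i[1-V/(2s)+O(s^{-2})]$, so $U-|{\rm Im}\,v|$ is bounded.

It follows that $\ln|g-1|-\ln\epsilon-U$ is subharmonic, bounded above, and non-positive on the slits. By the Phragm\'en-Lindel\"of principle, which for functions bounded above permits one exceptional boundary point (here infinity), it is non-positive everywhere. For $0<v<V$ this says
\begin{equation}
|g(v)-1|\le M_0\exp\Big[-\int_v^V\sqrt{\frac{V-s}s}\,ds\Big]\le M_0\exp\Big[-\frac{2(V-v)^{3/2}}{3\sqrt V}\Big].
\end{equation}
The right-hand side is at most $1/V$ when $v\le V-\delta$, where $\delta=V^{1/3}[\frac32\ln(M_0V)]^{2/3}$. Consequently
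\begin{equation}
\Lambda\ge V-\delta-1\ge\frac2\pi\,\ell-O\big(\ell^{1/3}\ln^{2/3}\ell\big)\,.
\end{equation}
Inserting this in Eq.~(\ref{waste}) proves the lower bound in Eq.~(\ref{main}).

The complex amplitudes in Eq.~(\ref{field}) are essential. A real superposition of odd modes has $F=[e^{-t/2}q(t)]^2$, with $q$ real and of degree at most $n/2$. Up to a sign, the bracket is itself within $\epsilon$ of unity on $[0,T]$. It obeys Eq.~(\ref{ray}) with $\sqrt M$ and $n/2$ in place of $M$ and $n$. Applying the argument to the bracket, in the variable $v/2$, gives $\Lambda\ge2(V-\delta)(1-2/V)$. To leading order, real superpositions waste at least twice the minimum.

\section{Spherical Lenses}\label{S_sph}

Following Ref.~\cite{S1}, we form a spherical lens from two identical, mutually incoherent beams travelling along $z$ and $x$. Their summed profile must be within a relative error $\epsilon$ of $C(x^2+z^2)$ on a disc of radius $d$. The efficiency remains the fraction of each beam's focal power within the distance $d$ of its axis.

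The examples of Section~\ref{SS_examples} meet the tolerance with a margin, so by continuity they give spherical lenses once the Rayleigh length $z_R=k_Lw_0^2/2$ is large enough. Here $k_L=2\pi/\lambda_L$. For tight focusing we use a different, real, superposition. Let
\begin{equation}
\theta=\sqrt{N/(k_Lz_R)}\,.
\end{equation}
We show that for fixed $\epsilon$ and sufficiently large $N$ the odd modes up to order $N$ yield a spherical lens with
\begin{equation}
{\cal E}\ge(1+\theta^2)^{-3/2}-O(1/N)\,,
\label{sph}
\end{equation}
uniformly for $\theta\le1$. The underlying observation is that a linear field solves the paraxial equation exactly. Only waves from the edge spoil it, and these can be confined to angles below $\theta$.

With $\tau=z/z_R$ the paraxial equation reads $i\partial_\tau\Psi=-\frac12\partial_\xi^2\Psi$. The normalized $y$-mode drops out of $\bar I$. Let $B(\eta)=\exp(-{\rm artanh}^2\eta)$, and consider the solution
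\begin{equation}
f(\xi,\tau)=\int_{-a}^a\xi'K(\xi-\xi',\tau)\,d\xi',\qquad
K(\xi,\tau)=\frac a{2\pi}\int_{-1}^1B(\eta)\,e^{ia\xi\eta-ia^2\tau\eta^2/2}d\eta\,.
\end{equation}
At $\tau=0$ it is real and odd, and it satisfies (i)--(iii). Our beam is $\Psi=f-f_>$. Because $0<B\le1$, its power obeys $\|\Psi\|^2\le\|f\|^2\le2a^3/3$.

The kernel $K$ is even in $\xi$ and has unit integral. The departure of $f$ from linearity is therefore
\begin{equation}
D\equiv\xi-f=\int_{|\xi'|>a}\xi'K(\xi-\xi',\tau)\,d\xi'\,.
\label{D}
\end{equation}
For $\xi>a|\tau|$ we move the $\eta$-integration in $K$ to the semicircle $\eta=e^{i\phi}$, $0<\phi<\pi$. This is allowed because $B$ is analytic and bounded in the half-disc. On the semicircle ${\rm artanh}\,\eta=\frac12\ln\cot(\phi/2)+i\pi/4$, so $|B|\le A_m\sin^m\phi$ for every $m$. Here and below $A_m$ denotes constants that depend only on $m$. The exponential has modulus at most $\exp[-a(\xi-a|\tau|)\sin\phi]$. Maximizing the product over $\sin\phi$ gives
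\begin{equation}
|K|+a^{-1}|\partial_\xi K|\le A_m\,a\,[a(|\xi|-a|\tau|)]^{-m}\qquad(|\xi|>a|\tau|)\,.
\end{equation}
Using this with $m+2$ in Eq.~(\ref{D}), we obtain
\begin{equation}
|D|+a^{-1}|\partial_\xi D|\le A_m\,a\,S^{-m}\qquad\mbox{whenever }S\equiv a(a-|\xi|-a|\tau|)\ge1\,.
\label{Dbound}
\end{equation}

Let $\zeta=\sqrt2\,z/w_0$ and $R^2=\xi^2+\zeta^2$. Since $a|\tau|\le\theta|\zeta|$, we have $|\xi|+a|\tau|\le R\sqrt{1+\theta^2}$. Choose the lens radius
\begin{equation}
R_0=\frac{a-S_0/a}{\sqrt{1+\theta^2}}\,,
\end{equation}
with a constant $S_0\ge1$. On the lens $S\ge S_0+a(R_0-R)$, and $R_0\ge a/2$ for large $N$.

For $R\ge R_0/2$, Eq.~(\ref{Dbound}) gives $|D|\le4A_2R/S_0^2$. We fix $S_0$, depending only on $\epsilon$, to make this at most $\epsilon R/8$. For $R\le R_0/2$ we have $S\ge a^2/4$, so $\partial_\xi D$ is negligible; as $D$ is odd in $\xi$, so is $D/\xi$. The remainder $f_>$ is odd as well. Its slope is bounded by $\int|p\,\hat f_>(p)|\,dp$, which is negligible and independent of $\tau$.

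For large $N$ we thus have $|\Psi-\xi|\le\epsilon R/4$ on the whole disc. The second beam obeys the same estimate with $\xi$ and $\zeta$ exchanged. The summed intensity then differs from $R^2$ by at most
\begin{equation}
2(|\xi|+|\zeta|)\frac{\epsilon R}4+2\Big(\frac{\epsilon R}4\Big)^2<\epsilon R^2,
\end{equation}
as required. At $\tau=0$, Eq.~(\ref{Dbound}) gives $\int_{-R_0}^{R_0}|D|\,d\xi=O(1)$, so the power inside the aperture is at least $2R_0^3/3-O(a)$. Division by $2a^3/3$ proves Eq.~(\ref{sph}).

At the Rayleigh length $0.8\,\lambda_LN^{3/2}$ of Ref.~\cite{S1} one has $\theta^2<0.2/\sqrt N$. The waste is then at most $0.3/\sqrt N+O(1/N)$, about one fifteenth of that in Eq.~(\ref{taylor}). If $\theta$ is held fixed instead, the Rayleigh length $z_R=N\lambda_L/(2\pi\theta^2)$ grows only linearly with $N$. For example, $z_R=10N\lambda_L$ corresponds to $\theta\approx7.2^\circ$ and gives efficiencies above 97\% for large $N$. The $N^{3/2}$ law found for Taylor superpositions is therefore not a general restriction on mode superpositions.

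\section{Conclusions}\label{S_con}

The fraction of laser power that a parabolic lens must waste falls like $1/N$, with the small-tolerance constant given in Eq.~(\ref{main}). A single coherent beam attains this limit, and neither even modes nor incoherent mixtures improve on it. The same law governs round potentials and flat-top intensity profiles. The modes are those of Refs.~\cite{S1,S2}; only their amplitudes and phases have to be changed.

The entries of Table~\ref{tab} hold at the stated finite mode numbers. Equations~(\ref{main}) and~(\ref{sph}) are asymptotic, and we have not estimated the mode number at which they become accurate. At a tolerance of 0.74\% the corrections to the leading term $\ln(1/\epsilon)$ need not be small, so the explicit bound~(\ref{upper}) should be used there.

As in the earlier work, efficiency refers to the beam that reaches the atoms. Losses in the mode converter, and corrections to the paraxial and Raman-Nath approximations, are not included.

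\end{document}
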